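\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Optimal Generation of Vector Vortex Beams inside a Photonic Chip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vector vortex beams tie the polarization of light to its orbital angular momentum and are a resource for classical and quantum communication. They have been generated inside a laser-written chip with an efficiency of 30\%, in the first two orders, but the best possible performance of such an emitter has remained unknown. Here, we determine it theoretically and design an emitter that attains it. The design is a doughnut-shaped waveguide whose birefringence has fixed axes and a strength pattern that turns in steps along the chip. In coupled-mode theory it converts a Gaussian beam into a vector vortex of any order with unit efficiency over a birefringent length $\pi/b$, where $b$ is the birefringence contrast, and no emitter can be shorter. We prove that it matches every other fixed-axis emitter of the same length, to any accuracy and for all values of $b$ in a bounded range at once. When $b$ is only known to lie in an interval, the smallest worst-case error decays exponentially with length, and we obtain the exact exponent. Three sections already keep the efficiency above 99\% for a $\pm30\%$ error in birefringence.
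\end{abstract}

\maketitle

A paraxial beam has two kinds of angular momentum. Its spin is set by the polarization, and its orbital angular momentum (OAM) by the integer $\ell$ in the phase factor $e^{i\ell\varphi}$ around the axis \cite{Allen1992}. Modes with different $\ell$ are orthogonal, so they can serve as parallel channels \cite{Bozinovic2013}.

In a vector vortex beam the two degrees of freedom are nonseparable, and the polarization turns around a dark center \cite{Zhan2009}. Such beams are used for tight focusing \cite{Dorn2003} and for alignment-free quantum communication \cite{DAmbrosio2012}. They can be launched into free space by $q$-plates \cite{Marrucci2006} or by micro-rings \cite{Cai2012}.

Integrated circuits need these beams in guided form. Building on a doughnut-shaped OAM waveguide \cite{Chen2018}, Chen {\it et al.} generated them inside a chip with an asymmetric directional coupler \cite{Chen2020}. They reached the first two orders, with efficiencies up to 30\% for vector and 74\% for scalar vortices, and traced the polarization structure to birefringence left by the writing laser. Later work has extended laser-written OAM conversion and multiplexing \cite{Wang2022,Wang2023,Li2025}, realized vectorial transformations of unguided beams in glass with 89\% transmission per modulation plane \cite{Korichi2026}, and proposed topological confinement of scalar OAM modes \cite{Li2026}. In fibers, gratings have produced vector modes with about 81\% efficiency \cite{LPG2020}, and a coupler followed by an elliptical fiber gives scalar vortices with nearly unit efficiency in simulation \cite{ChenR2018}. These works assess particular devices. To our knowledge, none establishes how efficient and how tolerant a vector vortex emitter of a given length can be.

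In this letter, we answer this question. We derive a bound that holds for all emitters and construct a doughnut-shaped waveguide that reaches it in every order. For fixed optical axes, we then find the optimal trade-off between length, efficiency and tolerance to an unknown birefringence. All results are analytical and refer to the model stated below.

We describe a weakly guiding emitter by
\begin{equation}\label{eq:model}
i\,\partial_z\psi=\big[H_0(z)+J(z)+b\,\mathcal B(z)\big]\psi .
\end{equation}
Here $H_0$ acts only on the spatial modes. It may contain any number of waveguides, tapers, bends and gratings, as well as polarization-independent loss, and it may be the full paraxial operator. The Hermitian term $J$ acts only on polarization and describes uniform birefringence. The Hermitian term $b\mathcal B$ is the nonuniform birefringence. It is normalized by $\|\mathcal B\|\le1/4$ and vanishes outside regions of total length $L$, the birefringent length. The six-mode model of Ref.~\cite{Chen2020} is a special case.

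The tracks of the doughnut in Ref.~\cite{Chen2020} were found to share the same optical axes. We say that an emitter has \emph{fixed axes} if $J\propto S$ and $\mathcal B=B(z)S/2$, where $S=\pm1$ for $x$ and $y$ polarization and $B$ is a spatial operator with $\|B\|\le1/2$. The difference $\beta_x-\beta_y$ of propagation constants then varies among the modes by at most $b$, so we call $b$ the birefringence contrast.

Let $\ket c$ and $\ket s$ be the doughnut modes proportional to $\cos\ell\varphi$ and $\sin\ell\varphi$, with $\ell\ge1$. The target is
\begin{equation}\label{eq:target}
\ket{\mathbf E_\ell}=\big(\ket c\,\mathbf e_x+\ket s\,\mathbf e_y\big)/\sqrt2 ,
\end{equation}
which is radially polarized for $\ell=1$. The efficiency $\eta(b)$ is the fraction of the Gaussian input power that arrives in this one mode, for the best input polarization. It therefore counts both lost power and imperfect purity.

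The function $\eta(b)$ is entire, and its growth is limited by $L$ (Supplemental Material I). It follows that \emph{every} emitter, whatever its optical axes, obeys
\begin{equation}\label{eq:speed}
\eta(b)\le\tfrac12\big[1+\sin(bL/2)\big],\qquad 0\le bL\le\pi .
\end{equation}
Complete conversion thus needs $L\ge\pi/b$. For fixed axes more is true. Let $\mathcal F_L$ be the class of real, odd, entire functions of exponential type at most $L/2$ that are bounded by 1 on the real axis. For each fixed-axis emitter there is an $F\in\mathcal F_L$ such that
\begin{equation}\label{eq:ceiling}
\eta(b)\le\tfrac12\big[1+F(b)\big]\quad\text{for all real }b .
\end{equation}

A planar coupler does not reach these bounds. If it has fixed axes and a mirror plane through both waveguides, it excites $\ket c$ but never $\ket s$, and $\eta\le1/2$ at any length. The emitter must therefore break this symmetry in a controlled way.

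To do so, we add a weak pattern $\cos2\ell(\varphi-\theta)$ to the refractive index of the doughnut. A section of length $h$ then acts on the pair $\ket c,\ket s$ as a wave plate acts on polarization,
\begin{equation}\label{eq:W}
W(\alpha,\xi)=\exp\!\Big[-\frac{i\xi}{2}\big(\tau_z\cos2\alpha+\tau_x\sin2\alpha\big)\Big],
\end{equation}
where $\tau_{x,y,z}$ are Pauli matrices, $\alpha=\ell\theta$, and $\xi$ is the retardance (Supplemental Material II). An \emph{isotropic} pattern gives both polarizations the same $\xi$. A \emph{birefringent} pattern modulates only the strength of the birefringence and gives them opposite retardances $\pm bh/2$. The angle $\alpha$ is set by geometry alone, and no optical axis is rotated.

Our emitter has three segments. First, a phase-matched planar coupler transfers the Gaussian mode to $\ket c$. Second, an isotropic section with $\xi=\pi/2$ turns $\ket c$ into the scalar vortex $\ket{+\ell}=(\ket c+i\ket s)/\sqrt2$, as in Ref.~\cite{ChenR2018}. Neither segment needs any birefringence contrast. The third segment is a \emph{twisted stack} of $N$ birefringent sections of length $h=L/N$, with angles $\alpha_1,\dots,\alpha_N$. It steers the $x$ component toward $\ket c$ and the $y$ component toward $\ket s$.

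A single section with $\alpha=\pi/4$ gives equality in Eq.~(\ref{eq:speed}). At $L=\pi/b$ the emitter performs the lossless map
\begin{equation}\label{eq:map}
a_x\mathbf e_x+a_y\mathbf e_y\ \longmapsto\ a_x\ket c\,\mathbf e_x+i\,a_y\ket s\,\mathbf e_y ,
\end{equation}
apart from the phase due to $J$. For $\ell=1$, the two circular inputs give the radial and the $\pi$-vector beam, and $x$ or $y$ input gives a two-lobe scalar beam. These types of beams were observed in Ref.~\cite{Chen2020}. Here they are obtained by design, for every $\ell$, with $\eta=1$ and at the shortest possible birefringent length.

Longer stacks also reach Eq.~(\ref{eq:ceiling}). For every $F\in\mathcal F_L$ and every $N$, the angles can be chosen so that the stack has efficiency
\begin{equation}\label{eq:match}
\eta_N(b)\ge\tfrac12\big[1+F(b)\big]-\frac{(bL)^2}{48N^2}\quad\text{for all real }b
\end{equation}
(Supplemental Material III). Together, Eqs.~(\ref{eq:ceiling}) and (\ref{eq:match}) show that twisted stacks match any fixed-axis emitter of the same birefringent length. Additional waveguides, additional modes and numerical inverse design cannot improve on them.

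The angles are found by the network synthesis of Harris {\it et al.} \cite{Harris1964,McIntyre1968}, which also underlies optimal composite pulses \cite{Low2016}. It applies here through the analogy between OAM and polarization \cite{Padgett1999}, and the stack is an optical counterpart of a composite Ising gate \cite{Jones2003}. Our contributions are the fixed-axis emitter, the proof that no other architecture does better, and the tolerance law to which we now turn.

The birefringence of a laser-written waveguide is hard to set precisely. Suppose it is only known that $0<b_1\le b\le b_2$, with $b_1<b_2$. Let $\epsilon(L)$ be the infimum, over all fixed-axis emitters, of the largest value of $1-\eta(b)$ in this interval. We prove in Supplemental Material IV that
\begin{equation}\label{eq:exponent}
\epsilon(L)=\exp\!\big[-\gamma L/2+o(L)\big],\qquad L\to\infty ,
\end{equation}
where $\gamma$ and an auxiliary number $b_3>b_2$ are determined by
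\begin{subequations}\label{eq:gamma}
\begin{align}
\gamma&=\int_0^{b_1}|w(t)|\,dt=\int_{b_2}^{b_3}|w(t)|\,dt ,\\
w(t)&=t\,\sqrt{\frac{b_3^2-t^2}{(b_1^2-t^2)(b_2^2-t^2)}} .
\end{align}
\end{subequations}
Any exponent below $\gamma$ is achieved by stacks whose section length does not shrink as $L$ grows. If only the lower limit $b_1$ is known, the optimum at every length is
\begin{equation}\label{eq:wide}
\lim_{b_2\to\infty}\epsilon(L)=\frac{\mathcal E(b_1L/2)}{1+\mathcal E(b_1L/2)} ,
\end{equation}
where $\mathcal E$ is the error of best approximation of the sign function found by Eremenko and Yuditskii \cite{EY2007}. For large $L$ this is asymptotic to $2e^{-b_1L/2}/\sqrt{\pi b_1L}$.

Short stacks are already effective. Let $b_0$ be the nominal contrast, take $h=\pi/b_0$, and allow $|b/b_0-1|\le\delta<1$. With $\alpha_1=\pi/12$ and $\alpha_2=\alpha_3=5\pi/12$, the angles of a classical achromatic circular polarizer \cite{Destriau1949,Levitt1982}, we obtain
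\begin{equation}\label{eq:three}
1-\eta=\tfrac14(1-x)^2(2+x),\qquad x=\sin\frac{\pi b}{2b_0} .
\end{equation}
Thus $\eta=1$ at $b_0$, $\eta>99.8\%$ for $\delta=0.2$, and $\eta>99.1\%$ for $\delta=0.3$. At 780 nm, a modal index contrast of $10^{-4}$ gives $h=3.9$ mm and $L=11.7$ mm. For every odd $N$ there is an explicit stack with
\begin{equation}\label{eq:explicit}
1-\eta\le2\tan^{N+1}(\pi\delta/4) .
\end{equation}

An array of emitters must also tolerate drifts of the writing energy, which affect all three segments. We then replace the isotropic section by an isotropic stack of $N$ sections. Suppose that, in each stack and for each polarization, the sections share a retardance within a fraction $\delta$ of its nominal value, whatever the cause of the error. The whole emitter satisfies
\begin{equation}\label{eq:total}
\eta\ge\eta_c\big[1-8\tan^{N+1}(\pi\delta/4)\big],
\end{equation}
where $\eta_c$ is the smaller of the coupler's efficiencies for $x$ and $y$ polarization. The input polarization is set once for each emitter and wavelength. A vector vortex can therefore be made almost as efficiently as a scalar mode, and a chirped coupler brings $\eta_c$ arbitrarily close to 1 despite phase mismatch (Supplemental Material II).

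These efficiencies exclude propagation and facet losses, and they are not measurements. Stress tracks have tuned waveguide birefringence from nearly zero to $4\times10^{-4}$ \cite{Fernandes2012}, but we know of no demonstration of such tuning around a doughnut. The stack also does not correct errors that fail to turn with the pattern, such as a residual ellipticity of the bare doughnut. These must be trimmed, and we bound their effect in Supplemental Material II.

In summary, we found the performance limit of vector vortex generation inside a photonic chip, and an emitter that reaches it with one single-mode and one doughnut-shaped waveguide. It has unit efficiency in every order at the minimal birefringent length. Among fixed-axis emitters, it also has the best possible tolerance to an unknown birefringence.

Several questions remain. Rotated optical axes cannot beat Eq.~(\ref{eq:speed}), but we have not determined whether they can improve the exponent $\gamma$. The optimal design for errors that vary from section to section is also unknown. On the experimental side, the three-section stack offers a direct test, and the isotropic stack alone would provide a tolerant source of scalar vortices with a chosen handedness.

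\clearpage
\onecolumngrid
\section*{\large Supplemental Material: Optimal Generation of Vector Vortex Beams inside a Photonic Chip}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Part \textbf{I} proves the bounds that hold for all emitters. Part \textbf{II} derives the action of a patterned section and treats the coupler and the neglected terms. Part \textbf{III} constructs the twisted stack. Part \textbf{IV} solves the tolerance problem. Throughout, $\sigma=L/2$. We use two standard facts \cite{Boas1954}. If $G$ is a real entire function of exponential type at most $\sigma$ with $|G|\le1$ on the real axis, then
\begin{equation}\label{S:Bern}
|G(\zeta)|\le e^{\sigma|\mathrm{Im}\,\zeta|}\quad(\zeta\text{ complex}),\qquad
G'(b)^2+\sigma^2G(b)^2\le\sigma^2\quad(b\text{ real}).
\end{equation}
In particular, $|G^{(n)}|\le\sigma^n$ on the real axis.

\section{The upper bound on the efficiency}

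Let $U(b)$ be the propagator of Eq.~(\ref{eq:model}) and $\ket g$ the spatial mode of the input. Define $T_p(b)=\bra{\mathbf E_\ell}U(b)\ket{g,\mathbf e_p}$ for $p=x,y$. Maximizing over the input polarization gives
\begin{equation}\label{S:eta}
\eta(b)=|T_x(b)|^2+|T_y(b)|^2 .
\end{equation}
Since $\mathcal B$ is bounded, the Dyson series in $b\mathcal B$ converges for all complex $b$, so each $T_p$ is entire. The terms $H_0$ and $J$ do not increase the norm. Hence $\partial_z\|\psi\|\le|\mathrm{Im}\,b|\,\|\mathcal B(z)\|\,\|\psi\|$, and $\|U(b)\|\le e^{|\mathrm{Im}\,b|L/4}$. The entire function $\sum_pT_p(b)\overline{T_p(\bar b)}$ extends $\eta$. By the Cauchy--Schwarz inequality its modulus is at most $\|U(b)\|\,\|U(\bar b)\|\le e^{\sigma|\mathrm{Im}\,b|}$. This argument is a continuous version of the polynomial method \cite{Beals2001}.

At $b=0$ the propagator is a product of a spatial and a polarization operator, so the output is separable. A separable state of norm at most 1 has squared overlap at most $1/2$ with $\ket{\mathbf E_\ell}$. Thus $G=2\eta-1$ satisfies Eq.~(\ref{S:Bern}) and $G(0)\le0$. The second inequality in Eq.~(\ref{S:Bern}) shows that $\arcsin G$ has Lipschitz constant $\sigma$. Therefore $\arcsin G(b)\le\sigma b$ for $b\ge0$, which gives Eq.~(\ref{eq:speed}).

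For fixed axes, $J$ only multiplies each polarization by a phase. Let $\psi(b)$ be the spatial output generated from $\ket g$ by $H_0+bB/2$. The $x$ and $y$ inputs give $\psi(b)$ and $\psi(-b)$, so
\begin{equation}\label{S:fixed}
\eta(b)=\tfrac12|\langle c|\psi(b)\rangle|^2+\tfrac12|\langle s|\psi(-b)\rangle|^2 .
\end{equation}
Because $|\langle c|\psi\rangle|^2+|\langle s|\psi\rangle|^2\le1$, we have $\eta(b)+\eta(-b)\le1$. The function $F(b)=\eta(b)-\eta(-b)$ lies in $\mathcal F_L$, and $2\eta(b)-1\le F(b)$. This proves Eq.~(\ref{eq:ceiling}).

If the structure is symmetric under $y\to-y$ and $\ket g$ is even, then $\psi(\pm b)$ are even. The second term of Eq.~(\ref{S:fixed}) vanishes and $\eta\le1/2$.

\section{The mode coupling in the patterned waveguide}

\subsection{A single section}

The two modes have profiles $\sqrt2E(r)\cos\ell\varphi$ and $\sqrt2E(r)\sin\ell\varphi$, with $\int E^2dxdy=1$. They are degenerate in the bare doughnut. For one polarization, let the pattern add $V=A(r)\cos2\ell(\varphi-\theta)$ to the local propagation constant, and put $\mu=\int AE^2dxdy$. Integration over $\varphi$ gives
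\begin{equation}
\bra cV\ket c=-\bra sV\ket s=\frac\mu2\cos2\ell\theta,\qquad \bra cV\ket s=\frac\mu2\sin2\ell\theta .
\end{equation}
The coupled-mode matrix is thus $(\mu/2)\,\mathbf n\cdot\boldsymbol\tau$, with $\mathbf n=\hat z\cos2\alpha+\hat x\sin2\alpha$ and $\alpha=\ell\theta$. This gives Eq.~(\ref{eq:W}) with $\xi=\mu h$. For a birefringent pattern, $\mu=\pm b/2$ for the two polarizations. Then $B=\mathbf n\cdot\boldsymbol\tau/2$, which saturates $\|B\|\le1/2$. The mean birefringence of the doughnut belongs to $J$.

The same matrix arises for a doughnut made of $M>4\ell$ equivalent tracks at $\varphi_j=2\pi j/M$, with track $j$ modified in proportion to $\cos2\ell(\varphi_j-\theta)$. In the basis $\ket{\pm\ell}$, rotation symmetry makes the diagonal elements proportional to $\sum_j\cos2\ell(\varphi_j-\theta)=0$. The off-diagonal element is proportional to $\sum_je^{-2i\ell\varphi_j}\cos2\ell(\varphi_j-\theta)=(M/2)e^{-2i\alpha}$. Twelve tracks, as in Ref.~\cite{Chen2020}, suffice for $\ell=1,2$.

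Our optimality statements refer to the contrast between modes. One may instead limit the contrast between points of the material. A square-wave pattern then gives a modal contrast of $2\Gamma/\pi$ times this limit, where $\Gamma$ is the fraction of the mode power in the patterned annulus. Part I applies to the paraxial equation as well, so in that setting the length is optimal up to the factor $\pi/(2\Gamma)$.

\subsection{The neglected terms}

The restriction to two modes can be controlled by a standard integration by parts \cite{Burgarth2022}. Let $H_0$ be the paraxial operator of the bare doughnut, and let $P$ project onto the two modes, with $H_0P=0$. Assume that the rest of the spectrum, including radiation modes, lies at a distance at least $\Delta$ from zero, and that $\|V\|\le V_0$. Put $V_P=PVP$ and $X=H_0^{-1}(1-P)VP$, so that $\|X\|\le V_0/\Delta$. Then
\begin{equation}
\partial_z\Big[e^{i(H_0+V)z}(P-X)e^{-iV_Pz}\Big]=i\,e^{i(H_0+V)z}\,(XV_P-VX)\,e^{-iV_Pz} .
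\end{equation}
Integrating over one section gives $\|e^{-i(H_0+V)h}P-Pe^{-iV_Ph}\|\le2(V_0/\Delta)(1+V_0h)$. After $N$ sections, the paraxial field differs in norm from the two-mode field by at most $2(V_0/\Delta)(N+V_0L)$. At fixed retardances this vanishes as $V_0/\Delta\to0$.

Any further Hermitian perturbation $V'(z)$, such as a fixed ellipticity or spin--orbit coupling, changes the propagator by at most $\int\|V'\|dz$ in norm, by Duhamel's formula. It changes $\sqrt\eta$ by at most the same amount.

\subsection{The coupler}

Mirror symmetry decouples $\ket s$ in the planar coupler. Each polarization then evolves in the basis $\ket g,\ket c$ under
\begin{equation}
\begin{pmatrix}\Delta\beta/2&\kappa\\ \kappa&-\Delta\beta/2\end{pmatrix}.
\end{equation}
For $\Delta\beta=0$ and $\int\kappa\,dz=\pi/2$ the transfer is complete. For tolerance, take $\kappa=\kappa_0\,\mathrm{sech}(z/z_0)$ and $\Delta\beta=\Delta_0+D\tanh(z/z_0)$, where $\Delta_0$ is an unknown mismatch and $|\Delta_0|<D\le2\kappa_0$. In this Demkov--Kunike model \cite{Demkov1969,Hioe1984} the power left in $\ket g$ is
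\begin{equation}
\frac{\cosh(\pi z_0\Delta_0)+\cos\big(\pi z_0\sqrt{4\kappa_0^2-D^2}\big)}{\cosh(\pi z_0\Delta_0)+\cosh(\pi z_0D)}\le4e^{-\pi z_0(D-|\Delta_0|)} .
\end{equation}
Switching off the coupling for $|z|>Z$ changes the amplitudes by at most $\int_{|z|>Z}\kappa\,dz\le4\kappa_0z_0e^{-Z/z_0}$. A coupler of length $2Z$ therefore leaves at most $\big(2e^{-\pi z_0(D-|\Delta_0|)/2}+4\kappa_0z_0e^{-Z/z_0}\big)^2$ of the power behind. Taking $z_0$ and then $Z$ large makes this arbitrarily small, uniformly on any compact set of admissible $(\kappa_0,D,\Delta_0)$. The parameters may differ between the two polarizations.

\section{The synthesis of the twisted stack}

\subsection{Stacks and trigonometric polynomials}

Write $M(\xi)=W(\alpha_N,\xi)\cdots W(\alpha_1,\xi)$. We show that for every real, odd trigonometric polynomial $f$ of degree at most $N$ with $|f|\le1$, there are angles such that
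\begin{equation}\label{S:synth}
|\bra cM(\xi)\ket{+\ell}|^2=\tfrac12\big[1+f(\xi)\big]\quad\text{for all real }\xi .
\end{equation}
The method is that of Refs.~\cite{Harris1964,McIntyre1968,Low2016}. We give the proof because our sections allow only real rotations.

Put $q=e^{i\xi}$, and let $\Pi_\alpha$ be the projector onto $(\cos\alpha,\sin\alpha)^T$. Up to a phase, $W(\alpha,\xi)$ equals $Q_\alpha(q)=\Pi_\alpha+q(1-\Pi_\alpha)$. By the Fej\'er--Riesz theorem there is a polynomial $p$ of degree at most $N$ with $|p(q)|^2=[1+f(\xi)]/2$. Write $\sqrt2\,p=p_1+ip_2$, where $p_1$ and $p_2$ have real coefficients. Since $f$ is odd,
\begin{equation}
|p_1(q)|^2+|p_2(q)|^2=|p(q)|^2+|p(\bar q)|^2=1\qquad(|q|=1).
\end{equation}
Thus $\mathbf r(q)=(p_1,p_2)$ is a row polynomial with real coefficients and unit norm on the circle.

Consider any such row, $\mathbf r=\sum_{k=0}^n\mathbf r_kq^k$ with $n\ge1$. The coefficient of $q^n$ in $\mathbf r(q)\cdot\mathbf r(1/q)=1$ gives $\mathbf r_0\cdot\mathbf r_n=0$. We can therefore choose $\alpha$ with $\mathbf r_0(1-\Pi_\alpha)=0$ and $\mathbf r_n\Pi_\alpha=0$. Then $\mathbf r\,Q_\alpha^{-1}$ is again a real row polynomial of unit norm, now of degree at most $n-1$. After $N$ steps we reach a constant unit row $(1,0)R$, where $R$ is a rotation matrix. Moving $R$ to the right shifts all angles equally, so
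\begin{equation}
\mathbf r=(1,0)\,Q_{\alpha_N}\cdots Q_{\alpha_1}R .
\end{equation}
The vector $\ket{+\ell}=(1,i)^T/\sqrt2$ is an eigenvector of $R$, and $\mathbf r\ket{+\ell}=p$. This proves Eq.~(\ref{S:synth}).

The $y$ polarization has retardance $-\xi$. Since $\tau_yW(\alpha,\xi)\tau_y=W(\alpha,-\xi)$ and $\tau_y\ket{+\ell}=\ket{+\ell}$, we have
\begin{equation}\label{S:sym}
\bra sM(-\xi)\ket{+\ell}=i\bra cM(\xi)\ket{+\ell},\qquad\text{and hence}\qquad
\eta(b)=\tfrac12\big[1+f(bh/2)\big].
\end{equation}
The relative phase $i$ is independent of $b$. At fixed $J$, one input polarization is therefore optimal for all $b$.

For $N=1$ and $\alpha_1=\pi/4$, direct multiplication gives $f=\sin\xi$. This yields equality in Eq.~(\ref{eq:speed}) and, at $\xi=\pi/2$, the map (\ref{eq:map}). For the three-section stack, the Bloch vector $\hat y$ of $\ket{+\ell}$ is rotated by $\xi$ about the axis with $2\alpha=\pi/6$, and then by $2\xi$ about the axis with $2\alpha=5\pi/6$. Its final $z$ component is
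\begin{equation}
f=\tfrac34\sin\xi+\tfrac12\cos\xi\sin2\xi-\tfrac14\sin\xi\cos2\xi=\tfrac12\big(3\sin\xi-\sin^3\xi\big),
\end{equation}
which gives Eq.~(\ref{eq:three}).

\subsection{Matching an arbitrary emitter}

Let $F\in\mathcal F_L$. Let $\chi\ge0$ be an even, integrable function of exponential type at most $\sigma_1$, with $\sum_j\chi(b+jT)=1$ for some period $T$. Define
\begin{equation}\label{S:period}
f(2\pi b/T)=\sum_{j\in\mathbb Z}F(b+jT)\,\chi(b+jT).
\end{equation}
This function is odd and bounded by 1, and
\begin{equation}\label{S:perr}
|f(2\pi b/T)-F(b)|\le2\big[1-\chi(b)\big].
\end{equation}
Its $n$th Fourier coefficient is proportional to the Fourier transform of $F\chi$ at $2\pi n/T$. That transform is continuous, and by the Paley--Wiener theorem it vanishes at frequencies of modulus at least $\sigma+\sigma_1$. So $f$ is a trigonometric polynomial of degree less than $(\sigma+\sigma_1)T/2\pi$. By Eq.~(\ref{S:sym}), it is realized by a stack with $h=4\pi/T$.

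Now take $T=2\pi N/\sigma$ and $\chi(b)=\mathrm{sinc}^2(\pi b/T)$, where $\mathrm{sinc}\,t=\sin t/t$. This is Levitan's approximation \cite{Akhiezer1956}. Then $\sigma_1=2\pi/T$, the degree is at most $N$, and $Nh=L$. Moreover, $1-\chi(b)\le(\pi b/T)^2/3=(bL)^2/(48N^2)$. This proves Eq.~(\ref{eq:match}).

\section{The optimal tolerance}

By Eqs.~(\ref{eq:ceiling}) and (\ref{eq:match}), the infimum over all fixed-axis emitters equals the infimum over twisted stacks, and
\begin{equation}\label{S:var}
\epsilon(L)=\inf_{F\in\mathcal F_L}\ \max_{b_1\le b\le b_2}\ \tfrac12\big[1-F(b)\big].
\end{equation}

\subsection{An interpolation formula}

We use a construction of the kind introduced by Graham and Vaaler \cite{Graham1981}. Let $K$ be a real, even, entire function with $K(iy)\ge1$ for all real $y$. Define
\begin{equation}\label{S:FK}
F_K(\zeta)=\frac2\pi\int_0^\infty\frac{\zeta}{\zeta^2+y^2}\left[1-\frac{K(\zeta)}{K(iy)}\right]dy .
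\end{equation}
For each $y$ the integrand is odd and entire in $\zeta$, because the poles at $\pm iy$ cancel. To bound it on $|\zeta|\le r$ with $r\ge1$, apply the maximum principle on a circle of radius $r'\in\{r,r+2\}$ chosen so that $|r'-y|\ge1$. This gives the bound $(r+2)(1+K_{r+2})/|y^2-r'^2|$, where $K_r=\max_{|\zeta|\le r}|K(\zeta)|$. Integrating over $y$ shows that $F_K$ is entire, with $|F_K|\le Cr(1+K_{r+2})$ on $|\zeta|\le r$. Its exponential type is therefore at most that of $K$. If $K$ is a polynomial of degree $2n$, the integrand, and hence $F_K$, is a polynomial in $\zeta$ of degree at most $2n-1$.

For $x>0$ we have $(2/\pi)\int_0^\infty x\,dy/(x^2+y^2)=1$. Consequently
\begin{equation}\label{S:FKb}
0\le1-F_K(x)\le K(x)\qquad\text{whenever }x>0\text{ and }K(x)\ge0 .
\end{equation}

\subsection{Explicit stacks and errors in the whole emitter}

Let $N=2n-1$ and $h=\pi/b_0$. For $|b/b_0-1|\le\delta$, the variable $x=\sin\xi$ lies in $[a,1]$, where $a=\cos(\pi\delta/2)$. With the Chebyshev polynomial $\mathcal T_n$, take
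\begin{equation}
K(x)=\frac{1+\mathcal T_n(Y(x))}{1+\mathcal T_n(Y(0))},\qquad Y(x)=\frac{1+a^2-2x^2}{1-a^2} .
\end{equation}
Then $K(iy)\ge1$, and $0\le K\le1$ on $[-1,1]$. So $f(\xi)=F_K(\sin\xi)$ has degree at most $N$ and satisfies $|f|\le1$. On $[a,1]$ we have $K\le2/\mathcal T_n(Y(0))$, and
\begin{equation}
\mathcal T_n(Y(0))\ge\frac12\left(\frac{1+a}{1-a}\right)^n=\frac12\cot^{2n}\frac{\pi\delta}{4} .
\end{equation}
Hence $(1-f)/2\le\epsilon_N:=2\tan^{N+1}(\pi\delta/4)$ for $|2\xi/\pi-1|\le\delta$. This is Eq.~(\ref{eq:explicit}).

The isotropic stack uses the same angles in reverse order, each increased by $\pi/2$. Since $W(\alpha+\pi/2,\xi)=W(\alpha,\xi)^\dagger$, it implements $M^\dagger$. By Eq.~(\ref{S:synth}), it maps $\ket c$ to a state whose $\ket{-\ell}$ amplitude is at most $\sqrt{\epsilon_N}$ in modulus. Changing the sign of the pattern reverses the handedness.

Acting on $\ket{+\ell}$, the birefringent stack leaves an amplitude at most $\sqrt{\epsilon_N}$ in the unwanted mode. This holds for each polarization separately, so the two retardances need not be exactly opposite. By the triangle inequality, the unwanted amplitude after both stacks is at most $2\sqrt{\epsilon_N}$. Including the coupler gives $\eta\ge\eta_c(1-4\epsilon_N)$, which is Eq.~(\ref{eq:total}).

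\subsection{The potential behind the exponent}

First, Eq.~(\ref{eq:gamma}) has a unique solution. Divide both integrals by $\sqrt{b_3^2-b_2^2}$. The ratio $(b_3^2-t^2)/(b_3^2-b_2^2)$ decreases with $b_3$ for $t<b_2$ and increases for $t>b_2$. As $b_3$ grows from $b_2$, the first integral therefore decreases from infinity, while the second increases from zero to infinity.

Continue $w$ analytically from $(0,b_1)$, where it is positive, to the upper half-plane. Its boundary values are $i|w|$ on $(b_1,b_2)$, $-|w|$ on $(b_2,b_3)$, and $i|w|$ on $(b_3,\infty)$. At infinity, $w=i+O(\zeta^{-2})$. Define
\begin{equation}
v(\zeta)=-\mathrm{Re}\int_0^\zeta w(t)\,dt\quad(\mathrm{Im}\,\zeta\ge0),\qquad v(\bar\zeta)=v(\zeta).
\end{equation}
Let $I$ be the set of real $x$ with $b_1\le|x|\le b_2$, and $O$ the set with $|x|\ge b_3$. The function $v$ is even and continuous, and it is harmonic outside $I\cup O$. By Eq.~(\ref{eq:gamma}),
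\begin{equation}\label{S:v}
v(0)=0,\qquad v=-\gamma\text{ on }I,\qquad v=0\text{ on }O,\qquad v\le0\text{ on }\mathbb R,\qquad v(\zeta)=|\mathrm{Im}\,\zeta|+O(1).
\end{equation}
Below, $C$ denotes constants that depend only on $b_1$ and $b_2$. The singularities of $w$ are inverse square roots, so $v(x+iy)\le v(x)+C\sqrt y$ for real $x$ and $0<y\le1$.

The jump of $\partial_yv$ across the real axis shows that $v$ is subharmonic, with Riesz measure $dm=|w(t)|\,dt/\pi$ on $I\cup O$. Hence
\begin{equation}\label{S:Riesz}
v(\zeta)=\int_0^\infty\ln|1-\zeta^2/t^2|\,dm(t).
\end{equation}
Indeed, the right side minus the left is harmonic and at most $C(1+|\zeta|)$, so it is affine. It is also even and vanishes at the origin.

\subsection{No emitter exceeds the exponent}

Suppose that, for some $c>0$ and arbitrarily large $\sigma$, there is an $F\in\mathcal F_L$ with $1-F\le e^{-(\gamma+2c)\sigma}$ on $[b_1,b_2]$. Let $d=(b_2-b_1)/2$, and let $F_n$ be the Taylor polynomial of $F$ of degree $n$ about the midpoint of this interval. Since $|F^{(k)}|\le\sigma^k$, on the interval we have
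\begin{equation}
|F-F_n|\le\frac{(\sigma d)^{n+1}}{(n+1)!},\qquad|F'-F_n'|\le\frac{\sigma(\sigma d)^n}{n!} .
\end{equation}
If $n$ is a sufficiently large fixed multiple of $\sigma$, rounded up, both bounds are at most $e^{-(\gamma+2c)\sigma}$. Markov's inequality gives $|F_n'|\le(n^2/d)\max|F_n-1|$ there. As $F'$ is even, $|F'|/\sigma\le e^{-(\gamma+c)\sigma}$ on $I$ for large $\sigma$.

The function $\ln|F'/\sigma|-\sigma v$ is subharmonic outside $I\cup O$. It is bounded above by Eq.~(\ref{S:Bern}), applied to $F'/\sigma$, and Eq.~(\ref{S:v}). It is at most $0$ on $O$ and at most $-c\sigma$ on $I$. By the two-constants theorem \cite{Ransford1995}, it is at most $-c\sigma\omega(\zeta)$, where $\omega$ is the harmonic measure of $I$ in the complement of $I\cup O$.

On $[0,b_1]$ we have $v\le0$ and $\omega\ge\omega_0>0$, with $\omega_0$ independent of $\sigma$. Since $F(0)=0$, it follows that $F(b_1)\le b_1\sigma e^{-c\omega_0\sigma}$, which tends to zero. This contradicts $F(b_1)\to1$. Therefore $\epsilon(L)\ge e^{-\gamma\sigma-o(\sigma)}$.

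\subsection{Twisted stacks attain the exponent}

Let $\sigma$ be large, and put $k=\lceil\sqrt\sigma\rceil$ and $\sigma'=\sigma-4k/b_1$. We replace the measure $m$ by discrete zeros, following a method described by Koosis \cite{Koosis1992}. Let $\nu(t)=(\sigma'/2)\,m([0,t])$, and let $t_j>b_1$ be the first point with $\nu(t_j)=j$. Define
\begin{equation}
\Phi(\zeta)=\prod_{j\ge1}\big(1-\zeta^2/t_j^2\big).
\end{equation}
For $\zeta=x+iy$ with $y>0$, Eq.~(\ref{S:Riesz}) and an integration by parts give
\begin{equation}\label{S:atom}
\ln|\Phi(\zeta)|-\frac{\sigma'}2v(\zeta)=\int_0^\infty\big(\nu(t)-\lfloor\nu(t)\rfloor\big)\,\partial_t\ln|1-\zeta^2/t^2|\,dt\le\ln\max(1,|x|/y).
\end{equation}
To see the inequality, note that $|1-\zeta^2/t^2|^2$ is a convex quadratic in $1/t^2$. If $|x|\le y$, the logarithm only decreases with $t$. If $|x|>y$, it decreases to $\ln(2|x|y/|\zeta|^2)\ge\ln(y/|x|)$ and then increases to zero. The factor $\nu-\lfloor\nu\rfloor$ lies in $[0,1]$, so the integral is at most this total increase.

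Since $|\Phi(\zeta)|\le\Phi(i|\zeta|)$, Eq.~(\ref{S:atom}) shows that $\Phi$ has exponential type at most $\sigma'/2$. Its zeros are real, so $|\Phi(x)|\le|\Phi(x+iy)|$. Choosing $y=\sigma^{-2}$ gives
\begin{equation}
\Phi(x)^2\le C\max(1,\sigma^4x^2)\,e^{\sigma'v(x)} .
\end{equation}

Now set $K(\zeta)=\Phi(\zeta)^2\,\mathrm{sinc}^{2k}(2\zeta/b_1)$. This function is even, has type at most $\sigma$, and satisfies $K(iy)\ge1$. For $|x|\le b_1$, all its factors lie in $[0,1]$. For $|x|\ge b_1$ and large $\sigma$,
\begin{equation}
0\le K(x)\le C\max(1,\sigma^4x^2)\left(\frac{b_1}{2|x|}\right)^{2k}e^{\sigma'v(x)}\le e^{\sigma'v(x)}\le1 .
\end{equation}
By Eq.~(\ref{S:FKb}), $F_K\in\mathcal F_L$ and $1-F_K\le e^{-\gamma\sigma'}$ on $[b_1,b_2]$. Thus $\epsilon(L)\le e^{-\gamma\sigma+O(\sqrt\sigma)}$, which completes the proof of Eq.~(\ref{eq:exponent}).

It remains to show that sections of fixed length suffice. Fix $\rho>0$, and put $T=2(b_2+e\rho)$ and $k_1=\lceil\gamma L/4\rceil$. In Eq.~(\ref{S:period}), take $F=F_K$, and let $\chi$ be the convolution of the indicator of $[-T/2,T/2]$ with the probability density proportional to $\mathrm{sinc}^{2k_1}(b/\rho)$. Then $\sum_j\chi(b+jT)=1$ and $\sigma_1=2k_1/\rho$. For $|t|\le k_1^{-1/2}$ we have $\mathrm{sinc}^{2k_1}t\ge1-k_1t^2/3\ge2/3$, so $\int\mathrm{sinc}^{2k_1}t\,dt\ge4/(3\sqrt{k_1})$. For $|b|\le b_2$ it follows that
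\begin{equation}
1-\chi(b)\le\frac{3\sqrt{k_1}}{2}\int_e^\infty t^{-2k_1}dt\le5e^{-2k_1}\le5e^{-\gamma L/2} .
\end{equation}
By Eq.~(\ref{S:perr}), the resulting stack has error at most $e^{-\gamma L/2+o(L)}$. Its sections have the fixed length $4\pi/T$, and its total length is at most $L+4k_1/\rho=(1+\gamma/\rho)L+O(1)$. Its exponent is therefore at least $\gamma/(1+\gamma/\rho)$, which approaches $\gamma$ for large $\rho$.

\subsection{Birefringence with only a known lower limit}

Let $\mathcal E(A)$ be the least uniform error with which entire functions of exponential type at most 1 approximate $\mathrm{sgn}\,x$ on $|x|\ge A$. Eremenko and Yuditskii \cite{EY2007} (Theorems 2 and 3 and their proofs) showed that the extremal function $F_*$ is real, odd and monotone on $[-A,A]$. They also showed that $\mathcal E(A)\sim\sqrt{2/(\pi A)}\,e^{-A}$ as $A\to\infty$.

Take $A=\sigma b_1$ and write $\mathcal E=\mathcal E(A)$. The function $F_*(\sigma b)/(1+\mathcal E)$ lies in $\mathcal F_L$ and is at least $(1-\mathcal E)/(1+\mathcal E)$ for $b\ge b_1$. By Eq.~(\ref{S:var}), $\epsilon(L)\le\mathcal E/(1+\mathcal E)$ for every $b_2$.

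Conversely, $\epsilon(L)$ is nondecreasing in $b_2$ and at most $1/2$. Call its limit $\epsilon_\infty$. By Eq.~(\ref{S:Bern}) and Montel's theorem, $\mathcal F_L$ is compact under locally uniform convergence. Hence some $F\in\mathcal F_L$ satisfies $1-2\epsilon_\infty\le F\le1$ for all $b\ge b_1$. Then $F/(1-\epsilon_\infty)$ approximates the sign function on $|b|\ge b_1$ within $\epsilon_\infty/(1-\epsilon_\infty)$. This quantity must be at least $\mathcal E$, so $\epsilon_\infty\ge\mathcal E/(1+\mathcal E)$. This proves Eq.~(\ref{eq:wide}).

\end{document}
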